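\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cJ{\mathcal J}
\def\cP{\mathcal P}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{\mathbf E}
\def\M{\mathbf M}
\def\e{\mathbf e}
\def\one{\mathbf 1}
\def\bd{\mathbf d}
\def\by{\mathbf y}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\lealmost{\preccurlyeq}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\rf#1{\left\lceil#1\right\rceil}
\def\av#1{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Numbers $\fl{p^c}$ with at most three prime factors]
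{Numbers of the form $\fl{p^c}$\\ with at most three prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that for every $c>1$ that is close enough to one, the integer
$\fl{p^c}$ has at most three prime factors for infinitely many primes $p$.
We also prove that for every such $c$ there are infinitely many primes
$\fl{n^c}$ in which $n$ has at most three prime factors. The proof compares
many exponents with one another and shows that only a bounded number of them
can be exceptional.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A theorem of Piatetski-Shapiro~\cite{PS} says that $\fl{n^c}$ is prime
infinitely often when $c>1$ is close to one; by Rivat and Wu~\cite{RW}, any
$c<\frac{243}{205}$ will do. One expects the same to be true of
$$
\P^c=(\fl{p^c})_{p\in\P},
$$
where $\P$ denotes the set of primes. This is a binary problem of the same kind
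as the twin prime conjecture. Balog~\cite{Balog} settled it for almost all
$c>1$, but it is open for each individual $c$. As with twin primes, one
therefore asks how few prime factors the members of $\P^c$ can be shown to have.

Call a natural number an \emph{$R$-almost prime} if it is a product of at most
$R$ primes. Banks, Guo and Shparlinski~\cite{BGS} proved that $\P^c$ contains
infinitely many $8$-almost primes for $1<c\le 1.0521$. In shorter ranges of $c$,
the number $8$ was lowered to $7$ by Xue, Li and Zhang~\cite{XLZ}, and then to
$5$ by Li~\cite{Li}, who needs $1/c>0.9985$. In the companion problem the two
conditions are interchanged, and one looks for primes $\fl{n^c}$ with $n$ an
almost prime. Baker, Banks, Guo and Yeager~\cite{BBGY} did this with $8$-almost
primes; see Zhao, Li, Long and Zhang~\cite{ZLLZ} for recent work.

These results are far weaker than the theorem of Chen~\cite{Chen} on $p+2$. The
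reason is that $\P^c$ has no known analogue of the Bombieri--Vinogradov theorem.
In this paper we obtain a substitute for it, with the same level of distribution
$\frac12$. This gives the conclusion of Chen's theorem up to one small prime factor.

\subsection{Main results}

\begin{theorem}
\label{thm:main}
For every $\eps>0$ there are effectively computable numbers $\delta>0$ and $k$
with the following property. For all $c\in(1,1+\delta)$, with fewer than $k$
exceptions, there are infinitely many primes $p$ such that
$$
\fl{p^c}=bv,\qquad b\le p^\eps\text{ is prime},\qquad v\text{ is a $2$-almost prime}.
$$
In particular, there is a number $c_*>1$ such that $\P^c$ contains infinitely
many $3$-almost primes for every $c\in(1,c_*)$.
\end{theorem}

The same argument applies to the companion problem.

\begin{theorem}
\label{thm:dual}
Let $\eps$, $\delta$ and $k$ be as in Theorem~\ref{thm:main}. For all
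$c\in(1,1+\delta)$, with fewer than $k$ exceptions, there are infinitely many
primes $p=\fl{(bv)^c}$ in which $b\le p^\eps$ is prime and $v$ is a $2$-almost
prime. In particular, for every $c>1$ close enough to one there are infinitely
many $3$-almost primes $n$ such that $\fl{n^c}$ is prime.
\end{theorem}

These theorems fall one prime factor short of Chen's. The number $c_*$ is
ineffective, since we cannot locate the exceptional exponents, if any exist.
Also, we do not obtain the lower bound of order $x/\log^2x$ for the number of
primes $p\le x$ which~\cite{BGS} provides for $8$-almost primes.

The proof has three ingredients. First, a sequence carrying a small prime factor
$b$ has level of distribution $\frac12$ along a power curve
(\S\S\ref{sec:integrals}--\ref{sec:bilinear}). Applying Cauchy's inequality with
respect to a small factor is familiar from the work of K\'atai~\cite{Katai}.
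Here it produces two congruence conditions with a common approximate period,
along which the remaining phase oscillates.

The primes have no small factor, so this cannot be applied to them. We apply it
instead to the pairs $\fl{n^{c_i}},\fl{n^{c_j}}$ formed from $k$ different
exponents. The sieve remainders attached to these exponents turn out to be
nearly orthogonal, and so the primes cannot correlate with all of them
(\S\ref{sec:level}). This is reminiscent of the Landau--Page theorem on
exceptional characters. As the remainders live on sparse sets, we use the weights
of Maynard and Tao~\cite{May} to make many of them active at once. Second moments
with respect to these weights were used by Banks, Freiberg and Maynard~\cite{BFM}.

Finally, these weights require a joint level of distribution for the $k$
sequences that does not decay with $k$. We deduce it from the nondivergence
theorem of Kleinbock and Margulis~\cite{KM} (\S\ref{sec:choice}); compare the use
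of nondivergence by Beresnevich and Yang~\cite{BY} to count rational points near
manifolds. The last step (\S\ref{sec:concluding}) is Chen's weighted sieve.

\subsection{Notation}
The number $X$ is large, and $o(1)$ refers to the limit $X\to\infty$ with all
other parameters fixed. Up to the end of \S\ref{sec:bilinear}, constants implied
by $O$, $\ll$, $\gg$ and $\asymp$ may depend on $\eps$, $k$ and the exponents
$c_j$. In \S\S\ref{sec:level}--\ref{sec:concluding} they are absolute.
We write $A\lealmost B$ if $|A|\le X^{o(1)}B$. A quantity is \emph{negligible} if
it is $O(X^{-C})$ for every fixed $C$.

The letters $p$, $b$ and $b'$ are reserved for primes. We put
$\e(t)=\exp(2\pi it)$ and $\|t\|=\dist(t,\Z)$. Indicator functions are denoted
by $\one$, Euler's function by $\phi$, and Euler's constant by $\gamma$.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries}
We may assume that $\eps\le\frac1{100}$ is sufficiently small. Put
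$$
\beta=\eps^4,\qquad\rho=\frac\beta{100},\qquad\eta=\frac\rho{10},\qquad
\sigma=\frac{\eta}{(k+2)^2},\qquad\delta=\frac{\sigma}{10(k+2)},
$$
where $k$ is an integer that is chosen in \S\ref{sec:level} in terms of $\eps$ alone.
Fix distinct real numbers
$$
c_0=1,\ c_1,\ldots,c_k\qquad\text{with}\quad|c_j-1|<\delta,
$$
and set
$$
D=X^{1/2-\eps},\qquad H=X^{1-2\rho},\qquad\Omega=X^{2\delta},\qquad V=X^{3\delta}.
$$
Note that $V^{k+1}\le X^\sigma$. Let $\cB$ be the set of primes in
$(X^{\beta/2},X^\beta]$.

Fix a smooth function $\omega\ge0$ with support in $[\frac13,\frac23]$ and
integral one. For each $0\le j\le k$ let $\omega_j(u)$ be either $\omega(u)$ (the
\emph{wide} window) or $\Omega\,\omega(\Omega u)$ (the \emph{narrow} window).
Given $x\in[X,2X]$, put $\Psi(t)=H^{-1}\omega((t-x)/H)$, and assign to
$\by=(y_0,\ldots,y_k)\in\Z^{k+1}$ the weight
$$
W(\by)=\int\Psi(t)\prod_{j=0}^k\omega_j(t^{c_j}-y_j)\,dt.
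$$

\begin{proposition}
\label{prop:main}
For every large $X$ there are $x\in[X,2X]$ and $\by$ with $W(\by)>0$ such that
$y_0$ is prime and, for some $i\ge1$, we have $y_i=bv$ with $b\in\cB$ and $v$ a
$2$-almost prime.
\end{proposition}

This implies Theorem~\ref{thm:main}. Indeed, suppose that
$c_1,\ldots,c_k\in(1,1+\delta)$ are all exceptional. Take $\omega_0$ narrow and
the other windows wide. If $W(\by)>0$, then for some $t\asymp X$ we have
$t^{c_i}-y_i\in[\frac13,\frac23]$ and $t^{c_i}-y_0^{c_i}\ll X^\delta/\Omega$ for
all $i\ge1$. Hence $y_i=\fl{y_0^{c_i}}$, and letting $X\to\infty$ in
Proposition~\ref{prop:main} gives a contradiction. For $c_*$ we take the least
exceptional exponent, or $1+\delta$ if there is none.

Next we state the distribution estimates that we need. For a function $F$ on
$\Z^{k+1}$ and a function $g$ on $\Z$ we write
$$
\E[F]=\sum_{\by}W(\by)F(\by),\qquad
\av g_i=\int\Psi(t)\sum_yg(y)\,\omega_i(t^{c_i}-y)\,dt.
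$$
For $\bd\in\N^{k+1}$ let $|\bd|=d_0\cdots d_k$, and write $\bd\mid\by$ if
$d_j\mid y_j$ for all $j$. A \emph{divisor sum of level $Q$}, and its mean, are
given by
$$
F(\by)=\sum_{|\bd|\le Q}\lambda_\bd\one_{\bd\mid\by}\quad(\lambda_\bd\lealmost1),
\qquad\M F=\sum_{|\bd|\le Q}\frac{\lambda_\bd}{|\bd|}.
$$
It is \emph{free of $y_j$} if only vectors with $d_j=1$ occur. We use the same
terms for functions of one variable. A function $g$ is \emph{marked} if
$$
g(y)=\sum_{b\in\cB,\ b\mid y}g_0(y/b)\qquad\text{with}\quad g_0\lealmost1.
$$

\begin{proposition}
\label{prop:distr}
For every large $X$ there is $x\in[X,2X]$ such that the following hold for all
divisor sums $F$ of level $X^\eta$.
\begin{itemize}
\item[(i)] We have $\E[F]=\M F+O(X^{-\sigma})$.
\item[(ii)] If $F$ is free of $y_0$, then
$\E[\one_\P(y_0)F]=\av{\one_\P}_0\,\M F+O(X^{-\sigma})$.
\item[(iii)] Let $i\ne j$, and let $F$ be free of $y_i$ and $y_j$. If $g$ is
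marked and $G$ is a divisor sum of level $D$ in one variable, then
$$
\E[g(y_i)G(y_j)F]=\av g_i\,\M G\,\M F+O(X^{-\sigma}).
$$
\end{itemize}
\end{proposition}

Its proof uses two known results. The first is
Heath-Brown~\cite[Theorem~1]{HB}.

\begin{lemma}
\label{lem:HB}
Let $r\ge3$ be fixed, and let $f$ be a smooth real function with
$|f^{(r)}|\asymp\lambda$ on $[0,J]$. Then, as $J\to\infty$,
$$
\sum_{1\le h\le J}\e(f(h))\ll J^{1+o(1)}
\bigl(\lambda+J^{-1}+J^{-2}\lambda^{-2/r}\bigr)^{1/(r(r-1))}.
$$
\end{lemma}

\begin{lemma}
\label{lem:KM}
Let $f_1,\ldots,f_s$ be real linear combinations of pairwise disjoint subsets of
$\{e^{c_0u},\ldots,e^{c_ku}\}$, each having a coefficient of absolute value at
least one. Let $\Delta>0$ and $H_1,\ldots,H_s\ge1$. The set of $u\in[0,1]$ for which
$$
|h_1f_1(u)+\cdots+h_sf_s(u)|\le\Delta,\qquad|h_l|\le H_l\quad(1\le l\le s)
$$
has a nonzero integer solution has measure
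$O\bigl((\Delta H_1\cdots H_s)^{1/(k+2)^2}\bigr)$.
\end{lemma}

\begin{proof}
A function $f$ is \emph{$(C,\alpha)$-good} on an interval if, for every
subinterval $I$ and every $\lambda>0$, the subset of $I$ on which
$|f|<\lambda\sup_I|f|$ has measure at most $C\lambda^\alpha|I|$. Kleinbock and
Margulis~\cite[Theorem~5.4]{KM} prove the following. Suppose that every real
combination $a_0+\sum a_lf_l$ is $(C,\alpha)$-good on the concentric dilate of
$[0,1]$ by the factor $3^{s+1}$. Suppose also that its absolute value has
supremum at least $\varrho$ on $[0,1]$ whenever $\max|a_l|\ge1$, where
$0<\varrho\le1/(s+1)$. Then, for $T_1,\ldots,T_s\ge1$ and $0<\lambda\le\varrho$,
the set of $u\in[0,1]$ for which
$$
T_1\cdots T_s\Bigl|h_0+\sum_{l=1}^sh_lf_l(u)\Bigr|<\lambda,\qquad
|h_l|<\lambda T_l\quad(1\le l\le s)
$$
has a nonzero integer solution has measure $O_{s,C}((\lambda/\varrho)^\alpha)$.

In our case the first hypothesis holds with $\alpha=1/(k+1)$ and $C\ll1$ by the
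Tur\'an--Nazarov inequality~\cite{Naz}. The second holds with $\varrho\gg1$,
because $1,e^{c_0u},\ldots,e^{c_ku}$ are linearly independent. Put
$\lambda_0=(\Delta H_1\cdots H_s)^{1/(s+1)}$. We may assume that
$2\lambda_0\le\varrho$, and we take $T_l=H_l/\lambda_0$, $\lambda=2\lambda_0$ and
$h_0=0$. Since $s\le k+1$, the lemma follows.
\end{proof}

\subsection{The choice of $x$}
\label{sec:choice}
By Poisson summation,
\begin{equation}
\label{eq:Pi}
\Pi_{j,d}(u):=\sum_{m\in\Z}\omega_j(u-dm)
=\frac1d\sum_{h\in\Z}\widehat\omega_j(h/d)\,\e(hu/d).
\end{equation}
Here $|\widehat\omega_j|\le\widehat\omega_j(0)=1$, and the terms with $|h|>dV$ make
a negligible contribution. Let $\cD$ be the set of $\bd$ with $|\bd|\le X^\eta$.
For $\bd\in\cD$ put
$$
\Xi(\bd)=\{\xi\in\R^{k+1}:\ d_j\xi_j\in\Z,\ |\xi_j|\le V\text{ for all }j\},
$$
a set with $O(|\bd|V^{k+1})$ elements. For a polynomial $P$ we write
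$$
f_\xi(t)=\sum_{j=0}^k\xi_jt^{c_j},\qquad f_\xi^P(t)=\sum_{j=0}^k\xi_jP(c_j)t^{c_j}.
$$
Let $\cP$ be the finite set consisting of the polynomials $c$, $c(c-1)$,
$c^2(c-1)$ and
\begin{equation}
\label{eq:Pijr}
P_{i,j,r}(c)=c\,(c-c_i)\prod_{h=0}^{r-1}(c-hc_j)\qquad(i\ne j,\ 2\le r\le2/\eps).
\end{equation}
We say that $\bd\in\cD$ is \emph{good} (at $x$) if
\begin{equation}
\label{eq:good}
|f_\xi^P(x)|\ge X^{1-\rho}
\end{equation}
for all $\xi\in\Xi(\bd)$ and $P\in\cP$ such that $f_\xi^P$ is not identically zero.
Otherwise $\bd$ is \emph{bad}. For $t=x+O(H)$ we have
$f_\xi^P(t)=f_\xi^P(x)+O(X^{1+4\delta-2\rho})$, so that~\eqref{eq:good} implies
\begin{equation}
\label{eq:constant}
f_\xi^P(t)=(1+o(1))f_\xi^P(x).
\end{equation}

If $\bd$ is good and $0\ne\xi\in\Xi(\bd)$, the choice $P(c)=c$ gives
$|f_\xi'|\gg X^{-\rho}$ on the support of $\Psi$. One integration by parts shows
that $\int\Psi\,\e(f_\xi)\ll X^{3\rho-1}$, and~\eqref{eq:Pi} yields
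\begin{equation}
\label{eq:mass}
\E[\one_{\bd\mid\by}]=|\bd|^{-1}+O(X^{-1/2})\qquad(\bd\text{ good}).
\end{equation}
We cannot arrange that all $\bd$ are good, but the next lemma is enough.

\begin{lemma}
\label{lem:choice}
For every large $X$ there is $x\in[X,2X]$ such that
$$
\sum_{\bd\text{\rm\ bad}}\frac1{|\bd|}\ll X^{-2\sigma}\qquad\text{and}\qquad
\E\bigl[\one_{\text{\rm some bad }\bd\text{\rm\ divides }\by}\bigr]\ll X^{-2\sigma}.
$$
\end{lemma}

\begin{proof}
Suppose that $\bd\in\cD$ has exactly $r$ entries greater than one, and put
$A=X^{\eta/(r+1)}$. A \emph{successor} of $\bd$ is a vector in $\cD$ obtained by
replacing one entry $d_{j_1}=1$ by an integer $a$ with $1<a\le A$. Every vector in
$\cD$ is reached from $(1,\ldots,1)$ by a chain of successors, as we see by
inserting its entries in decreasing order. Call $\bd$ \emph{suspect} if $\bd$ or
one of its successors is bad.

Fix $\bd$ and write $x=Xe^u$. We claim that the set of $u\in[0,\log2]$ for which
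$\bd$ is suspect has measure $O(X^{-3\sigma})$. Suppose that~\eqref{eq:good} fails
for some $P$ and some $\xi$ belonging to a successor of $\bd$. Fix $P$, $j_1$ and
the integers $\xi_j$ for which $d_j=1$ and $j\ne j_1$. There are $O(V^{k+1})$
choices for these data. Whatever the value of $a$, the function $af_\xi^P(x)$ is
an integer combination of
$$
\frac{P(c_j)x^{c_j}}{d_j}\quad(d_j>1),\qquad P(c_{j_1})x^{c_{j_1}},\qquad
\sum_{d_j=1,\ j\ne j_1}\xi_jP(c_j)x^{c_j},
$$
with coefficients bounded by $Ad_jV$, $AV$ and $A$, respectively. Discard those
functions in this list that vanish identically. Since $f_\xi^P$ is not identically
zero, one of the remaining coefficients is nonzero. After multiplication by
$X^{\eta+2\delta-1}$, the remaining functions satisfy the hypotheses of
Lemma~\ref{lem:KM}, and we may take
$$
\Delta=X^{2\eta+2\delta-\rho},\qquad
H_1\cdots H_s\le A^{r+2}|\bd|V^{k+1}\le X^{3\eta+\sigma}.
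$$
Thus $\Delta H_1\cdots H_s\le X^{-4\eta}$, and each choice of the data accounts for
a set of measure $O(X^{-4\sigma})$. The case in which $\bd$ itself is bad is the
same, with $a=1$ and no index $j_1$. This proves the claim.

As $\sum_{\bd\in\cD}|\bd|^{-1}\lealmost1$, we can now choose $x$ so that
\begin{equation}
\label{eq:suspect}
\sum_{\bd\text{ suspect}}|\bd|^{-1}\le X^{-2\sigma}.
\end{equation}
This gives the first assertion, and shows that $(1,\ldots,1)$ is not suspect.
Suppose that a bad vector divides $\by$, and consider the first suspect vector in
a chain leading to it. That vector divides $\by$. It is also good, being a
successor of a vector which is not suspect. The second assertion therefore follows
on summing~\eqref{eq:mass} over the good suspect vectors and using~\eqref{eq:suspect}.
\end{proof}

We fix $x$ as in Lemma~\ref{lem:choice} from now on. By the divisor bound, the bad
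vectors $\bd$ occurring in $F$ contribute $\lealmost X^{-2\sigma}$ to each side of
each formula in Proposition~\ref{prop:distr}. Part~(i) then follows
from~\eqref{eq:mass}.

For parts (ii) and (iii), we insert~\eqref{eq:Pi} for each good $\bd$ in all
coordinates other than $0$, respectively other than $i$ and $j$. The absolute
values of the resulting coefficients add up to $\lealmost X^{\eta+\sigma}$. Since
$\rho=10\eta$, it suffices to prove the following two estimates for all good $\bd$
and all $\xi\in\Xi(\bd)$. The first is
\begin{equation}
\label{eq:goal1}
\int\Psi(t)\sum_p\omega_0(t-p)\,\e(f_\xi(t))\,dt\ll X^{-\rho}
\qquad(\xi_0=0,\ \xi\ne0).
\end{equation}
The second is that, for $\xi_i=\xi_j=0$,
\begin{equation}
\label{eq:goal2}
\int\Psi(t)\sum_yg(y)\,\omega_i(t^{c_i}-y)\,\Gamma(t^{c_j})\,\e(f_\xi(t))\,dt
\ll X^{-\rho}.
\end{equation}
Here, if $\lambda_d\lealmost1$ are the coefficients of $G$, we have put
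\begin{equation}
\label{eq:Gamma}
\Gamma(u)=\sum_{d\le D}\lambda_d\Gamma_d(u),\qquad
\Gamma_d(u)=\Pi_{j,d}(u)-\frac{\one_{\xi=0}}d.
\end{equation}

\subsection{Sums over primes}
Here we prove~\eqref{eq:goal1}. Write $f=f_\xi$ and $I=[x,x+H]$. For $0\le u\le1$
the function $f(t+u)-f(t)$ has total variation $O(1)$ on $I$. By partial
summation it is therefore enough to show that
\begin{equation}
\label{eq:Lambda}
\sum_{n\in I'}\Lambda(n)\,\e(f(n))\lealmost X^{39/40}
\end{equation}
for all intervals $I'\subseteq I$, where $\Lambda$ is the von Mangoldt function.
Use~\eqref{eq:good} and~\eqref{eq:constant} with the polynomials $c(c-1)$ and
$c^2(c-1)$. They show that on $I$ we have
$$
|t^2f''(t)|\asymp T_1,\qquad|t\,(t^2f''(t))'|\asymp T_2,\qquad
X^{1-\rho}\le T_1,T_2\le X^{1+\rho}.
$$

We apply Vaughan's identity with both parameters equal to $X^{1/10}$; for this and
for van der Corput's estimates, see~\cite{IK}. In a Type~I sum the outer variable
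is at most $X^{1/5}$. By the second derivative test, the inner sum is
$\ll T_1^{1/2}+XT_1^{-1/2}\ll X^{1/2+\rho}$, which is acceptable.

In a Type~II sum $S$ we may suppose that the variables satisfy $m\asymp M$ and
$n\asymp N$, where $MN\asymp X$ and $X^{1/10}\ll N\ll X^{1/2}$. With $Q=X^{1/20}$,
the Weyl--van der Corput inequality gives
$$
|S|^2\lealmost\frac{X^2}Q+\frac XQ\sum_{1\le q\le Q}\sum_{n\asymp N}
\Bigl|\sum_m\e\bigl(f(m(n+q))-f(mn)\bigr)\Bigr|,
$$
where $m$ runs over an interval on which $mn$ and $m(n+q)$ both lie in $I$. The
second derivative of the phase has size $\asymp qT_2/(NM^2)$. So the inner sum is
$$
\ll(QT_2/N)^{1/2}+M(N/T_2)^{1/2}\ll MX^{-1/5}.
$$
Thus $|S|^2\lealmost X^2/Q$, and~\eqref{eq:Lambda} follows.

\subsection{Bounds on some auxiliary integrals}
\label{sec:integrals}
The function $\Gamma_d$ in~\eqref{eq:Gamma} has period $d$. Put
$$
K_d(u)=\one_{\dist(u,d\Z)\le2}+1/d.
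$$
Then $\Gamma_d(u')$ and $\Gamma_d'(u')$ are $O(\Omega^2K_d(u))$ whenever
$|u'-u|\le1$. For $3\le u\le X^2$ and fixed $r\ge0$, the divisor bound gives
\begin{equation}
\label{eq:divisor}
\sum_{d\le D}K_d(u)\lealmost1,\qquad\Gamma^{(r)}(u)\lealmost\Omega^{r+1}.
\end{equation}
The following lemma is the source of the level $\frac12$.

\begin{lemma}
\label{lem:lattice}
Let $X^{1-\delta}\ll Z\ll X^{1+\delta}$, $\theta\in[\frac12,2]$ and
$|\zeta|\le X^{1/2}$. Let $\Phi$ be smooth and supported in $[Z/2,2Z]$, with
$\Phi\ll1$ and $\Phi'\ll X^{2\rho}/Z$. Let $\varphi$ be a smooth real function
with $Z^r\varphi^{(r)}\ll X^{1+\beta}$ on $[Z/2,3Z]$ for each fixed $r\ge2$.
Suppose that
\begin{equation}
\label{eq:nondeg}
Z^r|\varphi^{(r)}(w)|+Z^{r+1}|\varphi^{(r+1)}(w)|\gg X^{1-2\beta}
\qquad(2\le r\le2/\eps)
\end{equation}
for all $w$ in the support of $\Phi$. Then
\begin{equation}
\label{eq:J}
\cJ:=\frac1Z\int\Phi(w)\,\Gamma(w+\zeta)\,\overline{\Gamma(\theta w+\zeta)}\,
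\e(\varphi(w))\,dw\ll X^{-2\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Put $J=\fl{X^{\eps/10}}$, $Q_0=X^{1-\eps}$ and $Q_1=Q_0J^3$. Expand both copies of
$\Gamma$, and let $\cJ_{d,d'}$ be the integral formed with $\Gamma_d$ and
$\Gamma_{d'}$. Trivially $\cJ_{d,d'}\ll\Omega^4m_{d,d'}$, where
$$
m_{d,d'}=\frac1Z\int_{Z/4}^{2Z}K_d(w+\zeta)K_{d'}(\theta w+\zeta)\,dw.
$$
By~\eqref{eq:divisor} we have $\sum_{d,d'\le D}m_{d,d'}\lealmost1$. Call the pair
$(d,d')$ \emph{regular} if there is an integer $q$ with
\begin{equation}
\label{eq:period}
Q_0\le q\le Q_1,\qquad d\mid q,\qquad\dist(\theta q,d'\Z)\le J^{-2}.
\end{equation}

\smallskip\noindent\emph{Regular pairs.}
Replace $w$ by $w+hq$ and average over $1\le h\le J$. The factor $\Gamma_d$ does
not change. The factor $\Gamma_{d'}$ changes by
$O(\Omega^2K_{d'}(\theta w+\zeta)/J)$, and $\Phi$ changes by $O(1/J)$. Hence
$$
\cJ_{d,d'}\ll\frac{\Omega^4m_{d,d'}}J
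\Bigl(1+\max_w\Bigl|\sum_{1\le h\le J}\e(\varphi(w+hq))\Bigr|\Bigr),
$$
where $w$ runs over the support of $\Phi$.

We have $J^6\le Z/q\le J^{11}$. Let $r$ be the least integer with
$(Z/q)^r\ge JX^{1+\beta}$, so that $50\le r\le2/\eps-1$. Given $w$,
use~\eqref{eq:nondeg} to choose $r'\in\{r,r+1\}$ with
$Z^{r'}|\varphi^{(r')}(w)|\gg X^{1-2\beta}$. Then
$\lambda=q^{r'}|\varphi^{(r')}(w)|$ satisfies
$$
J^{-24}\le X^{-3\beta}J^{-23}\ll\lambda\ll J^{-1}.
$$
On $[w,w+Jq]$ the relative variation of $\varphi^{(r')}$ is
$O(X^{3\beta}Jq/Z)=o(1)$. Lemma~\ref{lem:HB} now shows that the sum over $h$ is
$O(J^{1-1/r'^2})$, which is $O(JX^{-\eps^3/40})$. The regular pairs therefore
contribute $\lealmost\Omega^4X^{-\eps^3/40}$. This is acceptable, because
$\eps^3/40\ge\frac52\beta$.

\smallskip\noindent\emph{Irregular pairs.}
Let $\varpi=\theta d/d'$, and let $s$ be the denominator of the last continued
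fraction convergent of $\varpi$ for which $ds\le Q_1$. Put
$$
q=ds,\qquad E=\dist(\theta q,d'\Z)=d'\|\varpi s\|.
$$
The integer $q\rf{Q_0/q}$ lies in $[Q_0,Q_1]$ but does not
satisfy~\eqref{eq:period}, so $E\rf{Q_0/q}>J^{-2}$. In particular $E\ne0$. Thus
there is a next convergent, whose denominator $s'$ exceeds $Q_1/d$, and
$$
E\le d'/s'\le dd'/Q_1\le J^{-2}.
$$
It follows that $q<Q_0$, and hence that $E>q/(2Q_0J^2)$. Consequently,
$$
1\le\frac{s'}{d'}\le\frac{2Q_0J^2}q\qquad\text{and}\qquad
\frac1{dd'}\le\frac1{EQ_1}\le\frac2{Jq}.
$$

For any real $\zeta'$, the inequality $\|\varpi n+\zeta'\|\le6/d'$ has
$O(s'/d')$ solutions among any $s'$ consecutive integers $n$. Applying this to the
$O(Z/d)$ relevant multiples $dn$ of $d$, we find that
$$
m_{d,d'}\ll\frac1{dd'}+\frac1Z\Bigl(\frac Z{ds'}+1\Bigr)\frac{s'}{d'}\ll\frac1{Jq}.
$$
Now $d$ divides $q$, and $d'$ divides the integer nearest to $\theta q$, which is
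not zero. So each $q\le Q_0$ arises from $\lealmost1$ pairs. The irregular pairs
thus contribute $\lealmost\Omega^4/J$, and the lemma follows.
\end{proof}

\subsection{Bilinear sums}
\label{sec:bilinear}
We now prove~\eqref{eq:goal2}, which completes the proof of
Proposition~\ref{prop:distr}. Put
$$
Y=x^{c_i},\qquad Z=x^{c_j},\qquad\kappa=c_j/c_i,\qquad
f(s)=\sum_m\xi_ms^{c_m/c_i}.
$$
Substitute $s=t^{c_i}$, and write $\Psi(t)\,dt=\Psi_1(s)\,ds$. The function
$\Psi_1$ is supported where $s=Y(1+O(X^{-2\rho}))$, and
$\Psi_1^{(r)}\ll(X^{2\rho}/Y)^{r+1}$. The left side of~\eqref{eq:goal2} equals
$$
\int_0^1\omega_i(u)\sum_yg(y)\,\Psi_1(y+u)\,\Gamma((y+u)^\kappa)\,\e(f(y+u))\,du.
$$
On the support of the summand we have, for every $m$,
$$
(y+u)^{c_m/c_i}=y^{c_m/c_i}+u\,(c_m/c_i)\,x^{c_m-c_i}+O(X^{2\delta-2\rho}).
$$
By~\eqref{eq:divisor}, dropping these error terms and replacing $\Psi_1(y+u)$ by
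$\Psi_1(y)$ costs $\lealmost X^{7\delta-2\rho}$. After splitting $\cB$ into dyadic
ranges, it therefore suffices to show that
$$
S=\sum_vg_0(v)\sum_{\substack{b\in\cB\\B<b\le2B}}
\Psi_1(bv)\,\Gamma((bv)^\kappa+\zeta)\,\e(f(bv))\ll X^{-2\rho}
$$
for $X^{\beta/2}\le B\le X^\beta$ and $\zeta\ll X^{2\delta}$.

We apply Cauchy's inequality in the variable $v\asymp Y/B$ and expand the square.
This produces a sum over $b$, $b'$ and $v$, in which the terms with $b=b'$
contribute $\lealmost X^{4\rho}\Omega^2/B$ to $|S|^2$. For $b\ne b'$ we put
$$
\vartheta=b'/b,\qquad\theta=\vartheta^\kappa.
$$
In view of the support of $\Psi_1$, we may assume that
\begin{equation}
\label{eq:vartheta}
B^{-1}\ll|\vartheta-1|\ll X^{-2\rho}.
\end{equation}

We apply Poisson summation in $v$, with dual variable $l$. Each differentiation of
the summand costs a factor $O(BX^{5\delta})$, so the terms with $|l|>BX^{6\delta}$
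are negligible. In the remaining integrals we substitute $w=(bv)^\kappa$, and obtain
\begin{equation}
\label{eq:CS}
|S|^2\lealmost\frac{X^{4\rho}\Omega^2}B
+\frac{X^{4\rho}}{B^2}\sum_{b\ne b'}\ \sum_{|l|\le BX^{6\delta}}|\cJ(b,b',l)|.
\end{equation}
Here $\cJ(b,b',l)$ is the integral in~\eqref{eq:J}, with the phase
$$
\varphi(w)=\sum_{m\ne i,j}\xi_m\bigl(1-\vartheta^{c_m/c_i}\bigr)w^{c_m/c_j}
-\frac lb\,w^{c_i/c_j}.
$$
The weight $\Phi$ is supported where $w=Z(1+O(X^{-2\rho}))$, and it satisfies
$\Phi^{(r)}\ll(X^{2\rho}/Z)^r$. Clearly $Z^r\varphi^{(r)}\ll X^{1+7\delta}$. There
are three cases.

\smallskip\noindent\emph{Case} (i): $\xi\ne0$.
The operator
$$
w^{r+1}\frac{d^{r+1}}{dw^{r+1}}-\Bigl(\frac{c_i}{c_j}-r\Bigr)w^r\frac{d^r}{dw^r}
$$
multiplies $w^{c/c_j}$ by $c_j^{-r-1}(c-c_i)\prod_{h=0}^{r-1}(c-hc_j)$. In
particular, it annihilates the term of $\varphi$ that contains $l$. Also,
$$
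1-\vartheta^{c_m/c_i}=(1-\vartheta)(c_m/c_i)\bigl(1+O(X^{-2\rho})\bigr).
$$
On the support of $\Phi$, the image of $\varphi$ under this operator is therefore
$$
\frac{1-\vartheta}{c_ic_j^{r+1}}\Bigl(f_\xi^P(x)+O(X^{1+4\delta-2\rho})\Bigr),
$$
where $P=P_{i,j,r}$ is given by~\eqref{eq:Pijr}. Since $P(c_m)\ne0$ for $m\ne i,j$,
the function $f_\xi^P$ is not identically zero. Hence~\eqref{eq:good}
and~\eqref{eq:vartheta} imply~\eqref{eq:nondeg}, and Lemma~\ref{lem:lattice} gives
$\cJ(b,b',l)\ll X^{-2\beta}$.

\smallskip\noindent\emph{Case} (ii): $\xi=0$ and $l\ne0$.
As $c_i/c_j$ is not an integer, we have $Z^r|\varphi^{(r)}|\gg Y/B$.
Lemma~\ref{lem:lattice} again gives $\cJ(b,b',l)\ll X^{-2\beta}$.

\smallskip\noindent\emph{Case} (iii): $\xi=0$ and $l=0$.
Now $\varphi=0$, and the Fourier series of $\Gamma_d$ has no constant term. We
insert~\eqref{eq:Pi} and integrate by parts. Up to a negligible error,
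$\cJ(b,b',0)$ is $\ll\sum1/(dd')$, where the sum runs over the solutions of
$$
d,d'\le D,\quad0<|h|\le dV,\quad0<|h'|\le d'V,\quad
\Bigl|\frac hd-\frac{\theta h'}{d'}\Bigr|\le\frac{X^{3\rho}}Z.
$$
Put $a=|h'|d$. Then $a\le Vdd'\le X$, and $\theta a$ is within $X^{-\eps}$ of the
positive integer $|h|d'$. Each $a$ arises from $\lealmost1$ solutions, so
$$
\cJ(b,b',0)\lealmost X^{-1}+V\sum_{\substack{1\le a\le X\\\|\theta a\|\le X^{-\eps}}}\frac1a.
$$

If $\|\theta a\|>2X^{-\eps}$ for all $1\le a\le B^{1/3}$, then the integers $a$ in
this sum are at distance more than $B^{1/3}$ from each other and from zero. In that
case $\cJ(b,b',0)\lealmost VB^{-1/3}$. Otherwise $\theta$ lies within $2X^{-\eps}$
of one of $O(B^{2/3})$ fractions. For fixed $b$ the values of $\theta$ are
$\gg1/B$ apart, so this happens for $O(B^{5/3})$ pairs $(b,b')$. For these pairs we
use the bound $\cJ(b,b',0)\lealmost V$.

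\smallskip
Inserting the three cases into~\eqref{eq:CS}, we conclude that
$$
|S|^2\lealmost X^{4\rho+6\delta}\bigl(B^{-1/3}+BX^{-2\beta}\bigr)\ll X^{-10\rho},
$$
as required.

\subsection{Level of distribution}
\label{sec:level}
Put $R=X^{\eta/4}$, and call an integer \emph{rough} if it has no prime factor
$p\le R$. By Mertens' theorems,
$$
V_0:=\prod_{p\le R}\Bigl(1-\frac1p\Bigr)\sim\frac{e^{-\gamma}}{\log R},\qquad
\ell:=\sum_{b\in\cB}\frac1b\sim\log2.
$$

We first set up the Maynard--Tao weights~\cite{May}. The ratio
$(\int h)^2/\int th(t)^2\,dt$ is unchanged when $h(t)$ is replaced by $a_1h(a_2t)$.
It exceeds $\log(1+T)$ for $h(t)=(1+t)^{-1}\one_{[0,T]}(t)$. Hence there are
bounded, compactly supported, piecewise continuous functions $h\ge0$ on
$[0,\infty)$ with
$$
\int h^2=1,\qquad\int th(t)^2\,dt=\frac12,\qquad\Bigl(\int h\Bigr)^2=M,
$$
where $M$ is as large as we please. For squarefree $r$ let
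$$
\psi_r(y)=\prod_{p\mid r}\frac{1-p\,\one_{p\mid y}}{p-1}.
$$
These functions are orthogonal with respect to $\M$, and $\M\psi_r^2=1/\phi(r)$.
Moreover $\psi_r(y)=1/\phi(r)$ if $r\le R$ and $y$ is rough. Define
$$
\nu(\by)=C_\nu\Biggl(\sum_{\substack{r_1\cdots r_k\le R\\\text{each }r_i\text{ squarefree}}}
\ \prod_{i=1}^kh\Bigl(\frac{k\log r_i}{\log R}\Bigr)\psi_{r_i}(y_i)\Biggr)^2,
$$
where $C_\nu$ is chosen so that $\M\nu=1$. Let $\nu_i$ be obtained from $\nu$ on
replacing $\psi_{r_i}(y_i)$ by $1/\phi(r_i)$, and let $\nu_{ij}$ be obtained by
doing this for two indices $i\ne j$. All these functions are nonnegative divisor
sums of level $X^{\eta/2}$ that are free of $y_0$. The function $\nu_i$ is free of
$y_i$ and agrees with $\nu$ when $y_i$ is rough; similarly for $\nu_{ij}$.

Let $F_0(t_1,\ldots,t_k)=\prod h(kt_i)$ on the simplex $t_1+\cdots+t_k\le1$, and
$F_0=0$ elsewhere. Orthogonality and the estimate
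$\sum_{r\le u}\mu^2(r)/\phi(r)=\log u+O(1)$ give
$$
\M\nu_i\sim A_1\log R,\qquad\M\nu_{ij}\sim A_2\log^2R,
$$
where
$$
A_m=\frac{\int\bigl(\int F_0\,dt_1\cdots dt_m\bigr)^2dt_{m+1}\cdots dt_k}
{\int F_0^2\,dt_1\cdots dt_k}.
$$
The probability density $h^2$ has mean $\frac12$. By the law of large numbers, the
restriction to the simplex changes each of these integrals by a factor that tends
to one as $k\to\infty$. Therefore
\begin{equation}
\label{eq:LLN}
kA_1\to M\qquad\text{and}\qquad k^2A_2\to M^2\qquad(k\to\infty).
\end{equation}

The sequence that we sieve is $\cA=(a_v)$, where $a_v=0$ unless $v$ is rough, and
$$
a_v=\sum_{i=1}^k\sum_{b\in\cB}\E\bigl[\one_\P(y_0)\,\nu\,\one_{y_i=bv}\bigr]
\qquad(v\text{ rough}).
$$
It is nonnegative and supported on $v<X$. By Proposition~\ref{prop:distr}(ii) and
the prime number theorem in short intervals~\cite{Hux},
$$
P_0:=\E[\one_\P(y_0)\,\nu]\sim1/\log X.
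$$
We put
$$
N=k\ell V_0\,\M\nu_1\sim e^{-\gamma}(\log2)\,kA_1,\qquad\cX=NP_0,\qquad
D_0=X^{1/2-3\eps}.
$$

\begin{lemma}
\label{lem:level}
One can choose $h$ and $k$, in terms of $\eps$ alone, so that for large $X$
$$
\sum_{\substack{d\le D_0\\d\text{\rm\ rough, squarefree}}}
\Bigl|\sum_{d\mid v}a_v-\frac{\cX}d\Bigr|\ll\eta^3\cX.
$$
\end{lemma}

\begin{proof}
Let $\lambda_d=\pm1$ be the sign of the term indexed by $d$, and let $\lambda_d=0$
for all other $d$. Put $m=\sum\lambda_d/d$, and note that
$\sum|\lambda_d|/d\ll1/\eta$. Consider the marked function
$$
L(y)=\sum_{b\in\cB,\ b\mid y}\one_{y/b\text{ rough}}\sum_{d\mid y/b}\lambda_d.
$$
The sum to be estimated is $\E[\one_\P(y_0)\,\nu\,\Delta]$, where
$$
\Delta(\by)=\sum_{i=1}^kL(y_i)-Nm.
$$
Let $U_0\ge0$ be an upper bound sieve of level $X^{\eta/2}$ that majorizes
$\one_\P$ on $[X/2,\infty)$ and has $\M U_0\ll1/(\eta\log X)$. By Cauchy's
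inequality it suffices to prove that
\begin{equation}
\label{eq:variance}
\E[U_0(y_0)\,\nu\,\Delta^2]\ll\eta^8N^2\,\M U_0.
\end{equation}

The fundamental lemma of the sieve~\cite[Lemma~6.3]{IK} provides divisor sums
$\theta^\pm$ of level $X^\eps$, supported on divisors of $\prod_{p\le R}p$, with
$$
\theta^-\le\one_{\text{rough}}\le\theta^+,\qquad
\M\theta^\pm=V_0\bigl(1+O(e^{-4\eps/\eta})\bigr)=V_0\bigl(1+O(\eta^{10})\bigr).
$$
Define $L^+$ like $L$, with $\theta^+$ in place of $\one_{\text{rough}}$. Define
$\widetilde L$ like $L$, with $|\lambda_d|$ in place of $\lambda_d$. Define $L^*$
like $\widetilde L$, with $\theta^+-\theta^-$ in place of $\one_{\text{rough}}$.
Then $|L|\le\widetilde L$ and $|L-L^+|\le L^*$. Both $L^+$ and $L^*$ are divisor
sums of level $X^{\beta+\eps}D_0\le D$, and
$$
\M L^+=\ell V_0\bigl(m+O(\eta^9)\bigr),\qquad\M L^*\ll\eta^9V_0.
$$
For a divisor sum $G$ of level $D$, the difference $\av G_i-\M G$ is negligible,
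by~\eqref{eq:Pi} and integration by parts. Hence
$$
\av L_i=\ell V_0\bigl(m+O(\eta^9)\bigr),\qquad\av{\widetilde L}_i\ll V_0/\eta.
$$

Both $L$ and $\widetilde L$ are supported on rough numbers. Let $i,j\ge1$ be
distinct. We replace $L(y_j)$ by $L^+(y_j)$ and bound the error by means of
$\widetilde L(y_i)L^*(y_j)$. Two applications of
Proposition~\ref{prop:distr}(iii) with $F=U_0\nu_{ij}$ then give
$$
\E[U_0\,\nu\,L(y_i)L(y_j)]=\M U_0\,\M\nu_{ij}\,(\ell V_0)^2\bigl(m^2+O(\eta^8)\bigr).
$$
The same result with $j=0$, $G=U_0$ and $F=\nu_i$ gives
$$
\sum_{i=1}^k\E[U_0\,\nu\,L(y_i)]=N\,\M U_0\bigl(m+O(\eta^9)\bigr).
$$
A rough number $y\le X^2$ has at most $8/\eta$ prime factors. So
$L^2\le C(\eta)\widetilde L$, where $C(\eta)$ depends only on $\eta$, and in the
same way
$$
\sum_{i=1}^k\E[U_0\,\nu\,L(y_i)^2]\ll C(\eta)\,\eta^{-1}N\,\M U_0.
$$
Finally, $\E[U_0\,\nu]\sim\M U_0$ by Proposition~\ref{prop:distr}(i). Expanding
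$\Delta^2$, we obtain
$$
\frac{\E[U_0\,\nu\,\Delta^2]}{N^2\,\M U_0}\ll
\eta^{-2}\Bigl|\frac{(k-1)A_2}{kA_1^2}-1\Bigr|+\frac{C(\eta)}{\eta\,kA_1}+\eta^8+o(1).
$$
We choose $h$ so that $M\ge C(\eta)\eta^{-9}$, and then take $k$ large.
By~\eqref{eq:LLN}, this gives~\eqref{eq:variance}.
\end{proof}

\subsection{Concluding the proof}
\label{sec:concluding}
To prove Proposition~\ref{prop:main}, we must show that $a_v>0$ for some $2$-almost
prime $v$. We follow Chen~\cite{Chen}, with the parameters
of~\cite[Chapter~10]{Nat}. Put $z=X^{1/8}$ and
$$
\cY=e^\gamma\cX\,\frac{\log R}{\log X}\sim\frac{k\ell\,\M\nu_1}{\log^2X}.
$$
Note that $\cY\asymp\eta\cX$. Let $S(\cA,z)$ be the sum of $a_v$ over those $v$
with no prime factor below $z$, and let $S(\cA_p,z)$ be the part of this sum in
which $p\mid v$. Let $\chi$ be the indicator function of the products
$$
p_1p_2p_3,\qquad z\le p_1<X^{1/3}\le p_2\le p_3.
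$$

Let $v<X$ be squarefree, with at least three prime factors, none of them below
$z$. Then $v$ has a prime factor below $X^{1/3}$, and $\chi(v)=1$ if it has only
one. The integers $v$ divisible by $p^2$ for some $p\ge z$ have total weight
$\lealmost X^{3\rho-1/8}$, by a trivial estimate. Therefore the sum of $a_v$ over
the $2$-almost primes is at least
\begin{equation}
\label{eq:Chen}
S(\cA,z)-\frac12\sum_{z\le p<X^{1/3}}S(\cA_p,z)-\frac12\sum_va_v\chi(v)-o(\cY).
\end{equation}

To the first two terms we apply the linear sieve~\cite[Chapter~12]{FI}, with the
primes in $(R,z)$ and with levels $D_0$ and $D_0/p$, respectively. Its lower bound
function is $2e^\gamma s^{-1}\log(s-1)$ for $2\le s\le4$, and its upper bound
function is $2e^\gamma/s$ for $1\le s\le3$. The product of $1-1/p$ over $R<p<z$ is
asymptotic to $\log R/\log z$. Each modulus occurs at most once among the
remainders, so by Lemma~\ref{lem:level} they contribute $O(\eta^2\cY)$. Thus
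$$
S(\cA,z)\ge\bigl(4\log3-O(\eps)\bigr)\cY
$$
and
$$
\sum_{z\le p<X^{1/3}}S(\cA_p,z)
\le\Bigl(\int_{1/8}^{1/3}\frac{2\,d\alpha}{\alpha(\frac12-\alpha)}+O(\eps)\Bigr)\cY
=\bigl(4\log6+O(\eps)\bigr)\cY.
$$

In the third term we sieve $y_0$ instead. The linear sieve gives a divisor sum $U$
of level $D$ that majorizes $\one_\P$ on $[X/2,\infty)$ and satisfies
$\M U\le(2+o(1))/\log D$. The function $g(y)=\sum_{b\in\cB,\,b\mid y}\chi(y/b)$ is
marked and is supported on rough numbers. By Proposition~\ref{prop:distr}(iii),
$$
\sum_va_v\chi(v)\le\sum_{i=1}^k\E[g(y_i)U(y_0)\,\nu_i]
\le\frac{4+O(\eps)}{\log X}\,\M\nu_1\sum_{i=1}^k\av g_i+o(\cY).
$$
We estimate $\av g_i$ by summing over $p_3$ with the prime number theorem in short
intervals. This gives
$$
\av g_i\le\sum_{b\in\cB}\ \sum_{z\le p_1<X^{1/3}\le p_2\le(X/p_1)^{1/2}}
\frac{1+o(1)}{bp_1p_2\log(x^{c_i}/bp_1p_2)}
\le\frac{\ell\,(C_0+O(\eps))}{\log X},
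$$
where
$$
C_0=\int_{1/8}^{1/3}\frac{\log(2-3\alpha)}{\alpha(1-\alpha)}\,d\alpha=0.363\ldots
$$
is the same constant as in~\cite[Chapter~10]{Nat}. Hence
$\sum_va_v\chi(v)\le(4C_0+O(\eps))\cY$.

Altogether, \eqref{eq:Chen} is at least
$$
\bigl(4\log3-2\log6-2C_0-O(\eps)\bigr)\cY=2\bigl(\log\tfrac32-C_0-O(\eps)\bigr)\cY.
$$
Since $\log\frac32=0.405\ldots$, this is positive when $\eps$ is small enough.
Proposition~\ref{prop:main} follows, and with it Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:dual}}

Proposition~\ref{prop:main} allows exponents on either side of one, and either
window in each coordinate. Suppose that $(1,1+\delta)$ contains $k$ exponents that
are exceptional for Theorem~\ref{thm:dual}, and let $c_1,\ldots,c_k$ be their
reciprocals. This time take $\omega_0$ wide and the other windows narrow. If
$W(\by)>0$, then for some $t\asymp X$ we have
$$
t-y_0\in[\tfrac13,\tfrac23]\qquad\text{and}\qquad
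t-y_i^{1/c_i}\ll X^\delta/\Omega\quad(1\le i\le k).
$$
Hence $y_0=\lfloor y_i^{1/c_i}\rfloor$ for every $i\ge1$.

By Proposition~\ref{prop:main}, for every large $X$ one of the $k$ exponents
$1/c_i$ admits a prime $y_0\asymp X$ of the required form. Some exponent therefore
admits infinitely many such primes, which is a contradiction.

\end{document}
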